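\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\newcommand{\Klin}{\mathcal K_{\mathrm{lin}}}
\newcommand{\Ksym}{\mathcal K_{\mathrm{sym}}}
\newcommand{\Kord}{\mathcal K_{\mathrm{ord}}}
\newcommand{\Mord}{M_{\mathrm{ord}}}
\newcommand{\str}{\leqslant}

\title{A short proof of the Hasson--Mermelstein reduct theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,R)$ be Hrushovski's non-collapsed structure for a symmetric ternary relation. Hasson and Mermelstein considered its reduct to the relation ``$x_1,x_2,x_3$ are distinct and $\exists u,v\,\bigwedge_i R(x_i,u,v)$''. They proved that this reduct is proper, that it is the Fra\"iss\'e--Hrushovski limit of its own age, and that its geometry is isomorphic to that of $M$. We give a short self-contained proof. One application of Hall's marriage theorem replaces their main technical argument, and one construction gives both the genericity of the reduct and the isomorphism of pregeometries.
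\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definitions}
A \emph{line system} is a set with a family of subsets, called \emph{lines}, each having at least three points. Repetitions are allowed, and repeated lines count as different lines. A subset $X$ carries the \emph{induced} system, whose lines are the traces $L\cap X$ with at least three points, again with repetitions. For finite $X$ put
\[
w_L(X)=\max(|L\cap X|-2,\,0),\qquad \delta(X)=|X|-\sum_L w_L(X),
\]
and call $\sum_L w_L(X)$ the \emph{weight} of $X$. A subscript will indicate the system when necessary.

We regard a line system as a relational structure with the \emph{multiplicity predicates} ``$x_1,\dots,x_k$ are distinct and lie on at least $j$ common lines'', for $k\ge3$ and $j\ge1$. On a finite set these predicates determine the lines and their repetitions, by downward induction on size.

A symmetric ternary relation on distinct points is a $3$-uniform hypergraph, and so is a line system whose lines are the edges. An arbitrary ternary relation on distinct points gives a line system with one line $\{a,b,c\}$ for each tuple $(a,b,c)$ of the relation. In both cases $\delta$ is Hrushovski's predimension. Let $\Klin$, $\Ksym$ and $\Kord$ be the classes of finite line systems, hypergraphs and ternary relations, respectively, in which $\delta\ge0$ on all subsets. Embeddings in $\Kord$ must respect the ordered relation. The class $\Klin$ and its predimension are the $\mathcal C_s$ and $d_{0s}$ of \cite{HM13}.

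A finite subset $A$ of a system $P$ is \emph{strong}, written $A\str P$, if $\delta(X)\ge\delta(A)$ for all finite $X$ with $A\subseteq X\subseteq P$. If $\delta\ge 0$ on all finite subsets of $P$, then
\[
d(X)=\min\{\delta(Y): X\subseteq Y\subseteq P,\ Y\text{ finite}\}
\]
is the dimension function of a pregeometry $\PG(P)$. A countable structure $P$ is \emph{generic} for a class $\mathcal K$, or is its \emph{Fra\"iss\'e--Hrushovski limit}, if its finite substructures lie in $\mathcal K$ and it has the \emph{extension property}: whenever $A\str P$ and $A\str B\in\mathcal K$, there is an embedding of $B$ into $P$ over $A$ with strong image.

Hrushovski's non-collapsed structures \cite{Hr} are the generic $(M,R)$ of $\Ksym$ and the generic $\Mord$ of $\Kord$. For each unordered pair $p$ of distinct points of $M$ put
\[
L_p=\{x\in M: p\cup\{x\}\text{ is an edge}\}.
\]
Each $L_p$ is infinite, because attaching new points $x$ to a strong set containing $p$ by the edges $p\cup\{x\}$ gives a strong extension. Let $N$ be the line system on the set $M$ with lines $(L_p)_p$. Let $S(x,y,z)$ say that $x,y,z$ are distinct and lie on a common $L_p$. The reduct studied in \cite{HM13} is $M_s=(M,S)$.

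\begin{theorem}\leavevmode
\begin{enumerate}
\item[(a)] $M_s$ and $N$ are interdefinable without parameters.
\item[(b)] $(\Klin,\str)$ is an amalgamation class and $N$ is its generic. In particular, $\Klin$ is the age of $N$.
\item[(c)] $R$ is not definable in $M_s$, even with parameters.
\item[(d)] The symmetrisation of $\Mord$ is a proper reduct of $\Mord$ and is isomorphic to $M$.
\item[(e)] $\PG(N)\cong\PG(M)\cong\PG(\Mord)$.
\end{enumerate}
\end{theorem}

In Section~\ref{type} we deduce that $M_s$ has a unique $1$-type of rank $\omega$, that this type is regular, and that its geometry is that of $\PG(N)$.

\subsection*{Previous work}
The theorem is due to Hasson and Mermelstein \cite{HM13}, except that they compare $M$ with the other two structures only at the level of geometries. Mermelstein \cite{Me} proved, in every arity, that $\PG(M)\cong\PG(\Mord)$ and that each of $M$, $\Mord$ is isomorphic to a proper reduct of the other. He also gave a general criterion for a reduct of a generic to be generic. Non-negativity of the new predimension is one of its hypotheses.

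That non-negativity is the main difficulty for $M_s$. An edge $\{a,b,c\}$ of $M$ puts $a$ on $L_{\{b,c\}}$, $b$ on $L_{\{a,c\}}$ and $c$ on $L_{\{a,b\}}$, so the obvious count may use it three times.

The shortest related proof that I know is in the later paper \cite{HM19}, which treats all arities and relies on the general results of \cite{Me}. It avoids the difficulty by taking a different reduct. It starts from the ordered structure, and its defining formulas force the witnesses to be unique, so that there are no multiplicities. Combined with \cite{Me}, this produces a proper reduct of $M$ with the same pregeometry, but it does not describe the reduct $M_s$.

\subsection*{What is new}
The contribution of this note is the proof. It treats $M_s$ itself and uses no result of \cite{HM13,HM19,Me}. There are three simplifications.
\begin{itemize}
\item Lemma~\ref{hall} shows by a single matching that strong subsets of $M$ are strong in $N$. It replaces the ``outsourcing'' of cliques in \cite[\S4]{HM13}, including the analysis of the graph of shared relations and the minimal counterexample argument.
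\item Because Lemma~\ref{hall} comes first, the exhaustive case analysis in the appendix of \cite{HM13} reduces to the inequality $9<\binom53$.
\item The construction used for (b) also gives (e), for $M$ and $\Mord$ at once. We need neither the selection of distinct pairs in \cite[\S7]{HM13}, nor the auxiliary structures that remove repeated relations in \cite{HM19}, nor a separate comparison of $M$ with $\Mord$.
\end{itemize}

Several ideas are borrowed. Hall's theorem was applied to Hrushovski's constructions by Evans \cite{Ev}. The amalgam of Lemma~\ref{amalgam}, the use of fresh witnesses, and the replacement of a line by the triples through a pair come from \cite{HM13,HM19}. The back-and-forth between pregeometries is due to Evans and Ferreira \cite{EF1,EF2}. Lemma~\ref{compare} is a variant of their changing lemmas and of lemmas in \cite{HM13,Me}. Everything we need of these ideas is proved below.

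\section{Standard facts}

We use Hall's theorem \cite{Ha}: a finite family of finite sets has a system of distinct representatives if, for every $k$, any $k$ of the sets have at least $k$ points in their union.

We also use the usual formalities of predimensions; see \cite{Hr,Wa}. Since $t\mapsto\max(t-2,0)$ is convex, $\delta$ is submodular. Hence $\delta(X\cap A)\le\delta(X)$ for every finite $X$ and strong $A$. The first two facts follow from this inequality and the definitions.

\begin{enumerate}
\item[(F1)] The relation $\str$ is transitive, and the intersection of two strong sets is strong. In particular, the condition $\emptyset\str A$ defining our classes passes to strong extensions.
\item[(F2)] Suppose $\emptyset\str P$. Every finite $X\subseteq P$ lies in a finite strong set, namely any $Y$ attaining the minimum $d(X)$. If $A\str P$, then $\PG(A)$ is the restriction of $\PG(P)$ to $A$.
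\item[(F3)] Let $P\in\Klin$ and let $X$ be \emph{closed}, that is, closed in $\PG(P)$. Any $Y\supseteq X$ with $\delta(Y)\le d(X)$ lies in the closure of $X$, so equals $X$. Hence $\delta(X)=d(X)$, and $X$ contains every line that it meets in at least two points.
\item[(F4)] By back-and-forth, a generic is unique up to isomorphism, and isomorphisms between its finite strong subsets extend to automorphisms.
\end{enumerate}

\begin{lemma}\label{amalgam}
Let $A\str B$ and $A\str C$ in $\Klin$, with $B\cap C=A$. There is $D\in\Klin$ with $B\str D$ and $C\str D$. If $B$ and $C$ are hypergraphs, so is $D$.
\end{lemma}

\begin{proof}
Match the lines of $A$ bijectively with the lines of $B$ that induce them, and likewise with those of $C$. For each line of $A$, replace its two partners by their union. Keep all other lines of $B$ and $C$. The resulting system $D$ on $B\cup C$ induces $B$ and $C$. For $X\supseteq A$ we have
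\[
\delta(X)=\delta(X\cap B)+\delta(X\cap C)-\delta(A),
\]
since the same identity holds for cardinality and for each $w_L$. So $B,C\str D$. For hypergraphs, $D$ is just the union of $B$ and $C$.
\end{proof}

Consequently, \emph{in checking the extension property for $\Klin$ or $\Ksym$ we may enlarge $A$ to any finite strong set $C\supseteq A$}. Indeed, a strong embedding of $D$ over $C$ restricts to a strong embedding of $B$ over $A$.

\section{The matching argument}

\begin{lemma}\label{hall}
Let $A\str M$. Then every pair $p$ with $|L_p\cap A|\ge3$ is contained in $A$, and $A\str N$. In particular, taking $A=\emptyset$, every finite subsystem of $N$ lies in $\Klin$.
\end{lemma}

\begin{proof}
If $|L_p\cap A|\ge3$ and $p\not\subseteq A$, then adding $p$ to $A$ adds at most two points and at least three edges. This contradicts $A\str M$.

Now let $X\supseteq A$ be finite, and choose a finite $C\str M$ containing $X$. By the first assertion applied to $C$, only pairs $p\subseteq C$ contribute to $\delta_N(X)$ and $\delta_N(A)$. Let $E$ be the set of edges contained in $C$ but not in $A$. Since $A\str M$, any $k$ of these edges cover at least $k$ points outside $A$. Hall's theorem gives an injection
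\[
h:E\to C\setminus A\qquad\text{with } h(e)\in e.
\]
For a pair $p\subseteq C$, let $X_p$ be the set of $x\in X\setminus A$ such that $p\cup\{x\}\in E$ and $h(p\cup\{x\})=x$. These sets are pairwise disjoint, since $x$ determines the edge $h^{-1}(x)$ and hence $p$. We claim that
\[
w_{L_p}(X)-w_{L_p}(A)\le |X_p|.
\]
If $p\subseteq A$, then $h$ takes no value in $p$, so $L_p\cap(X\setminus A)=X_p$. If $p\not\subseteq A$, then all the edges $p\cup\{x\}$ with $x\in L_p\cap X$ belong to $E$. At most two of them are sent into $p$ by $h$, so $|L_p\cap X|\le|X_p|+2$. The claim follows in both cases.

Summing over $p$, the weight of $X$ in $N$ exceeds that of $A$ by at most $|X\setminus A|$. That is, $\delta_N(X)\ge\delta_N(A)$.
\end{proof}

\begin{proof}[Proof of (a)]
Call a set a \emph{clique} if every three distinct points of it satisfy $S$. Let $C$ be a clique of five points. By Lemma~\ref{hall} its weight in $N$ is at most $5$.

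Suppose no line contains $C$. Let $a$ lines meet $C$ in exactly four points, and $b$ lines in exactly three. Then $2a+b\le5$, so $a\le 2$, and these lines cover at most $4a+b\le9$ of the ten triples of $C$. This is a contradiction. So some line $L$ contains $C$. It is unique, since two such lines would give weight at least $6$.

Next, $L=\{x: C\cup\{x\}\text{ is a clique}\}$. For suppose that $C\cup\{x\}$ is a clique and $x\notin L$. Then no line contains $C\cup\{x\}$. Its six five-point subsets therefore lie on six different lines, and its weight is at least $18>6$, contradicting Lemma~\ref{hall}.

Every line is infinite, so contains a five-point clique. Thus distinct points $x_1,\dots,x_k$ lie on at least $j$ common lines if and only if there are five-point cliques $C_1,\dots,C_j$ such that each $C_i\cup\{x_1,\dots,x_k\}$ is a clique and no $C_i\cup C_{i'}$ with $i\ne i'$ is a clique. This is first-order in $S$. Conversely, $S$ is itself a multiplicity predicate.
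\end{proof}

\section{Replacing lines by stars}

Given a finite line system $P$ and a fixed subset $A$, put
\[
g_P(X)=\sum_L\bigl(w_L(X)-w_L(X\cap A)\bigr),
\]
so that
\begin{equation}\label{split}
\delta_P(X)=\delta_P(X\cap A)+|X\setminus A|-g_P(X).
\end{equation}
Thus $A\str P$ if and only if $g_P(X)\le|X\setminus A|$ for all $X\supseteq A$.

Let $A\str B$ in $\Klin$. Call a line $L$ of $B$ \emph{old} if $|L\cap A|\ge3$, and \emph{new} otherwise. Since $\delta(A\cup\{x\})\ge\delta(A)$,
\begin{equation}\label{one}
\text{each $x\in B\setminus A$ lies on at most one old line.}
\end{equation}
Give each new line $L$ its own pair $p_L$ of \emph{fresh} points. Let $B^+$ be the system obtained from $B$ by adding these points, with lines $L^+=L\cup p_L$ for new $L$ and $L^+=L$ for old $L$. Over $B$, each fresh point adds one to the size and one to the weight. So $A\str B\str B^+$.

Suppose that we are also given a pair $p_L\subseteq A$ for each old line $L$, and any structure $A'$ in $\Ksym$ or $\Kord$ on the set $A$. The \emph{star} of $L$ consists of the triples
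\[
p_L\cup\{x\},\qquad\text{where }
\begin{cases}
x\in L\setminus A&\text{if $L$ is old,}\\
x\in L&\text{if $L$ is new.}
\end{cases}
\]
None of these triples lies in $A$. By \eqref{one} and freshness, no triple belongs to two stars. Let $B^*$ be the structure on the set $B^+$ obtained from $A'$ by adding all these triples as edges. In the ordered case, add one ordering of each triple. Then $g_{B^*}(X)$ is the number of star triples contained in $X$.

\begin{lemma}\label{star}\leavevmode
\begin{enumerate}
\item[(i)] If $p_L\subseteq L$ for every old $L$, then $g_{B^*}\le g_{B^+}$, with equality on the closed sets of $B^+$.
\item[(ii)] For every choice of the pairs, $A'\str B^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Compare the contributions of one line $L$ to $g_{B^*}(X)$ and $g_{B^+}(X)$. If $p_L\subseteq X$, both equal $|(L\cap X)\setminus A|$ when $L$ is old, and both equal $|L\cap X|$ when $L$ is new. If $p_L\not\subseteq X$, the first is zero and the second is non-negative. If moreover $X$ is closed in $B^+$, then $|L^+\cap X|\le1$ by (F3), so the second is zero too.

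(ii) For $X\supseteq A$, the number $g_{B^*}(X)$ does not depend on the pairs chosen for the old lines. So we may choose them as in (i), and then $g_{B^*}(X)\le g_{B^+}(X)\le|X\setminus A|$.
\end{proof}

\section{The reducts are generic and proper}

\begin{proof}[Proof of (b)]
By Lemmas~\ref{amalgam} and~\ref{hall}, only the extension property remains. Let $A\str N$ and $A\str B\in\Klin$. Strong subsets of $M$ are strong in $N$, so after enlarging $A$ we may assume that $A\str M$.

The systems $B$ and $N$ induce the same system on $A$. So there is a bijection $L\mapsto p_L$ from the old lines of $B$ to the pairs $p$ with $|L_p\cap A|\ge3$, such that $L\cap A=L_{p_L}\cap A$. These pairs lie in $A$ by Lemma~\ref{hall}. Form $B^*$ using these pairs and the hypergraph $A'$ that $M$ induces on $A$. By Lemma~\ref{star}(ii) and the genericity of $M$, we may assume that $B^*\str M$.

By Lemma~\ref{hall}, the set $B^*$ is strong in $N$, and the lines that $N$ induces on it come from pairs $q\subseteq B^*$. There are three kinds of such pairs.
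\begin{itemize}
\item Suppose $q\subseteq A$. A triple in the star of $L$ contains $q$ exactly when $L$ is old and $q=p_L$. If there is such an $L$, then $L_q\cap B^*=(L\cap A)\cup(L\setminus A)=L$. Otherwise $L_q\cap B^*=L_q\cap A$ has at most two points.
\item Suppose $q$ contains a fresh point, belonging to $p_L$. Every edge of $B^*$ containing $q$ is in the star of $L$. If $q=p_L$, then $L_q\cap B^*=L$. Otherwise $q$ lies in at most one edge of $B^*$.
\item Suppose $q\subseteq B$ and $q\not\subseteq A$. Every edge of $B^*$ containing $q$ is in the star of an old line. By \eqref{one} there is at most one such edge.
\end{itemize}
So the system that $N$ induces on the set $B^*$ is $B$ together with some points lying on no line. Clearly $B$ is strong in this system, and hence $B\str N$.
\end{proof}

\begin{proof}[Proof of (c)]
Any finite set of parameters lies in some finite $A\str M$. Extend $A$ by three points, either with no new edge, or with these three points as the only new edge. Both extensions are strong, so we can realise them as $A\cup T\str M$ and $A\cup T'\str M$. By Lemma~\ref{hall} both sets are strong in $N$, and on each of them $N$ induces the system on $A$ together with three points lying on no line. By (b) and (F4), some automorphism of $N$ fixes $A$ pointwise and maps $T$ to $T'$. It preserves $S$ but not $R$.
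\end{proof}

\begin{proof}[Proof of (d)]
Let $M'$ be the symmetrisation: its edges are the underlying sets of the tuples of $\Mord$. Enlarging a finite set adds at most as many edges as tuples, so $A\str\Mord$ implies $A\str M'$. In particular $\emptyset\str M'$, and it suffices to check the extension property over sets $A\str\Mord$. Given $A\str B\in\Ksym$, keep the tuples on $A$ and order each new edge in one way. This is a strong extension in $\Kord$. Embedding it strongly into $\Mord$ over $A$ embeds $B$ strongly into $M'$. So $M'\cong M$.

Given a finite $A\str\Mord$, choose $A\cup\{a,b,c\}\str\Mord$ with three new points and with $(a,b,c)$ as its only new tuple. By (F4), some automorphism of $M'$ swaps $a$ and $b$ and fixes $A\cup\{c\}$ pointwise. So the ordered relation is not definable in $M'$ over $A$.
\end{proof}

\section{The pregeometries}

\begin{lemma}\label{compare}
Let $P,Q\in\Klin$ have the same underlying set. Let $A$ be strong in both, and suppose that they induce the same pregeometry on $A$. If $g_Q\le g_P$, with equality on the closed sets of $P$, then $\PG(P)=\PG(Q)$.
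\end{lemma}

\begin{proof}
Let $X$ be closed in $P$ or in $Q$. Then $X\cap A$ is closed in the common pregeometry on $A$, so $\delta_P(X\cap A)=\delta_Q(X\cap A)$ by (F2) and (F3). By \eqref{split}, $\delta_P(X)\le\delta_Q(X)$, with equality if $X$ is closed in $P$.

Now let $Y$ be any subset. Taking $X$ to be its closure in $Q$ gives $d_P(Y)\le\delta_P(X)\le\delta_Q(X)=d_Q(Y)$. Taking $X$ to be its closure in $P$ gives $d_Q(Y)\le\delta_Q(X)=\delta_P(X)=d_P(Y)$.
\end{proof}

\begin{proof}[Proof of (e)]
Let $H$ be $M$ or $\Mord$. We show that the pregeometry isomorphisms between finite sets $A\str N$ and $A'\str H$ form a back-and-forth system. The empty map is one of them, and $N$ and $H$ are countable, so this gives $\PG(N)\cong\PG(H)$. Given such a map, use it to identify the underlying sets of $A$ and $A'$.

\emph{Forth.} Choose a finite $B\str N$ containing $A$ and a prescribed point of $N$. By (b) we may assume that $B^+\str N$. Form $B^*$ from $A'$, choosing $p_L\subseteq L\cap A$ for each old line $L$. By Lemmas~\ref{star} and~\ref{compare}, $A'\str B^*$ and $\PG(B^*)=\PG(B^+)$. A strong embedding of $B^*$ into $H$ over $A'$ gives the required extension.

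\emph{Back.} Choose a finite $P\str H$ containing $A'$ and a prescribed point of $H$. View $P$ as a line system. Obtain $Q$ from it by replacing the lines contained in $A'$ by the lines of $A$. The remaining lines have at most two points in $A$, so $Q$ induces the given system on $A$. Also $g_Q=g_P$. Hence $A\str Q\in\Klin$, and $\PG(Q)=\PG(P)$ by Lemma~\ref{compare}. By (b), $Q$ embeds strongly into $N$ over $A$, and this gives the required extension.
\end{proof}

This completes the proof of the theorem.

\section{The regular type}\label{type}

For completeness we translate the theorem into the language of stability, by the usual argument. Only here do we use the well-known facts that $M$ is saturated and $\omega$-stable, of Morley rank $\omega$ and degree $1$; see \cite{Hr,Wa,EF1}.

\begin{corollary}
$M_s$ is saturated and $\omega$-stable, and has a unique $1$-type of Morley rank $\omega$. This type is regular. Its forking geometry is the geometry associated with $\PG(N)$, and so is isomorphic to those of $M$ and $\Mord$.
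\end{corollary}

\begin{proof}
Saturation and $\omega$-stability pass to reducts, and the Morley rank of a formula cannot increase in a reduct. So $M_s$ has rank at most $\omega$, and at most one $1$-type of that rank. By (a) we may work in $N$. Write $\cl$ for the closure in $\PG(N)$.

If $A\str N$ and $a\notin\cl(A)$, then $A\cup\{a\}$ is strong and has no line through $a$. By (F4), the points outside $\cl(A)$ are therefore exactly the realisations of one complete type over $A$. These types fit together into an automorphism-invariant type $\mathfrak p$ over $N$. By stability and saturation, $\mathfrak p$ is the unique non-forking extension of $\mathfrak p|\emptyset$. So a realisation of $\mathfrak p|\emptyset$ forks with a finite set $A$ exactly when it lies in $\cl(A)$. This identifies the forking geometry. It also gives regularity, since $a\in\cl(A)$ and $b\notin\cl(A)$ imply $b\notin\cl(A\cup\{a\})$.

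It remains to show that $\mathfrak p$ has infinite rank. Embed strongly into $N$ the system $B$ with points $a_0,\dots,a_n,c_1,\dots,c_n$ and lines $\{a_{i-1},c_i,a_i\}$ for $1\le i\le n$. Every non-empty subset of $B$ has $\delta\ge1$, so $a_n$ realises $\mathfrak p|\emptyset$. Put $A_i=\{c_1,\dots,c_n,a_0,\dots,a_i\}$, so that $A_0\str\dots\str A_n=B$. Each $a_i$ with $i\ge 1$ is non-algebraic over $A_{i-1}$, since we can amalgamate any number of copies of $A_i$ over $A_{i-1}$ and apply (b) and (F4).

Deleting $k\ge1$ of the points $a_1,\dots,a_{n-1}$ from $B$ destroys at least $k+1$ lines, so the remaining set is not strong. By (F1), $B$ is the least strong set containing $A_0\cup\{a_n\}$, and hence $B\subseteq\acl(A_0\cup\{a_n\})$. Lascar's inequality gives $U(\mathfrak p)\ge U(a_n/A_0)=U(a_1,\dots,a_n/A_0)\ge n$. Since $n$ is arbitrary and Morley rank is at least $U$-rank, $\mathfrak p$ has Morley rank $\omega$.
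\end{proof}

\end{document}
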